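\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newcommand{\mZ}{\mathbb Z}
\newcommand{\g}{\Gamma}
\newcommand{\V}{\mathcal V}
\newcommand{\fin}{\mathcal{FIN}}
\newcommand{\kr}{\mathbb K R^{-\infty}}
\newcommand{\rNil}{\widetilde{Nil}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{Cor}{Corollary}
\newtheorem*{main}{Main Theorem}

\begin{document}

\title[An elementary proof of the Lafont-Ortiz splitting formula.]
      {An elementary proof of the Lafont-Ortiz splitting formula for Waldhausen Nil-groups.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lafont and Ortiz showed that, in degrees at most one, the Waldhausen Nil-groups of an acylindrical amalgamation $\g=G_1*_HG_2$ are direct sums of Nil-groups of virtually cyclic subgroups, provided that $\g,G_1,G_2$ satisfy the Farrell-Jones conjecture. Knopf removed this proviso by proving a relative form of the conjecture. We derive the formula directly from the definition of the Nil-groups, using a few short exact sequences of modules and the pigeonhole principle. No form of the conjecture is assumed or used.
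\end{abstract}

\maketitle

\section{Introduction}

Let $\g=G_1*_HG_2$ be an amalgamation and $R$ a ring with unit. Waldhausen \cite{W} proved that the $K$-groups of $RH$, $RG_1$, $RG_2$ and $R\g$ fit into a Mayer-Vietoris sequence once a direct summand
$$Nil^W_*(RH;R[G_1-H],R[G_2-H])=\rNil_{*-1}(RH;R[G_1-H],R[G_2-H])$$
has been removed from $K_*(R\g)$. The indexing on the left is that of \cite{LO}, and the one on the right is Waldhausen's.

In low degrees these groups are quite concrete. For bimodules $B_1,B_2$ over a ring $\Lambda$, consider pairs of finitely generated projective $\Lambda$-modules with maps
$$P_1\to B_1\otimes_\Lambda P_2,\qquad P_2\to B_2\otimes_\Lambda P_1$$
whose sufficiently long alternating composites vanish. Then $\rNil_0(\Lambda;B_1,B_2)$ is the Grothendieck group of such data, modulo the data whose maps are zero. A single nilpotent map $P\to B\otimes_\Lambda P$ leads in the same way to $\rNil_0(\Lambda;B)$. For the group rings considered here, $\rNil_{-n}$ is $\rNil_0$ with $R$ replaced by its $n$-fold suspension $\Sigma^nR$ (see \cite[Section 2]{DKR}, \cite[Section 3]{DQR}).

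\vskip 5pt

Nil-groups also occur in the study of assembly maps. For an infinite virtually cyclic group $V$, let $H_*^V(E_{\fin}V\to *;\kr)$ denote the cokernel of the assembly map $H^V_*(E_{\fin}V;\kr)\to K_*(RV)$ for the family of finite subgroups. It is either a pair of Farrell Nil-groups or a Waldhausen Nil-group of an amalgamation of finite groups, depending on the type of $V$. The Farrell-Jones conjecture \cite{FJ} suggests that other Nil-groups should be built out of these, and this led Lafont and Ortiz \cite{LO} to the following formula.

\begin{main}
Let $\g=G_1*_HG_2$ be an acylindrical amalgamation. Consider the virtually cyclic subgroups of $\g$ that cannot be conjugated into $G_1$ or $G_2$, and let $\V$ be a set of representatives for the conjugacy classes of the maximal ones. Then for every ring $R$ and all $*\leq 1$,
$$Nil^W_*(RH;R[G_1-H],R[G_2-H])\cong\bigoplus_{V\in\V}H_*^V(E_{\fin}V\to *;\kr).$$
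\end{main}

\noindent{\bf Remarks: (1)} {\it Acylindrical} means that all geodesic paths of some fixed length in the Bass-Serre tree $T$ have finite stabilizers. The orders of these stabilizers need not be bounded, $H$ may be infinite, and $T$ need not be locally finite.

\vskip 5pt

\noindent{\bf (2)} The proof in \cite{LO} assumes the Farrell-Jones conjecture for $\g$, $G_1$ and $G_2$. It expresses the left side as the cokernel of an assembly map, and then uses the transitivity principle, a pushout of classifying spaces from \cite{LW}, and split injectivity theorems. Knopf \cite[Theorem B]{Kn} removed the assumption, in all degrees. To do so she proved the conjecture for $\g$ relative to a larger family, by constructing equivariant covers to which the theorems of controlled algebra apply. So the unconditional statement is known, and our contribution is the proof. It uses none of these tools. The only $K$-theoretic result we quote is the translation of the symbols on the right side into Nil-groups.

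\vskip 5pt

\noindent{\bf (3)} The idea is as follows. A generator of the left side is a module spread over the oriented edges of $T$, with an endomorphism $f$ that moves one step forward and satisfies $f^n=0$. Without changing its class, we can spread it over the paths of any length $m$ instead. We can also discard any orbit of paths that does not return to itself in fewer than $n$ steps. The surviving paths lie on axes of hyperbolic elements, and for large $m$ these axes no longer meet.

\vskip 5pt

\noindent{\bf (4)} The closest algebraic precedent is Vogel's decomposition of the Nil-groups of a direct sum of bimodules over primitive cyclic words \cite[Theorem 5]{V}. Claims 1 and 2(i) below are variants of the Nil-Nil theorem of Davis-Khan-Ranicki and Vogel (\cite[Theorem 1.1]{DKR}, \cite[Theorem 4]{V}), and the exact sequences in Claim 2(i) are modelled on those of \cite{DKR}. The description of $\V$ by axes is from \cite{LO}. The remaining devices are borrowed from symbolic dynamics \cite{LM}: higher block presentations, Williams' move $\eps u\sim u\eps$ (related to Nil-groups in \cite{BS}), and the alternative between slow return and periodicity in Krieger's marker lemma. We prove what we need of all of these.

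\section{Proof of Main Theorem}

We first record what the summands on the right side are. This is Waldhausen's theorem for virtually cyclic groups, in the form given in \cite[Lemma 3.1]{DQR}.

\vskip 5pt

\noindent{\bf Fact:} Let $F$ be a finite group. Then $H_*^V(E_{\fin}V\to *;\kr)$ is isomorphic to
\begin{itemize}
\item $\rNil_{*-1}(RF;\tau RF)\oplus\rNil_{*-1}(RF;\tau^{-1}RF)$, if $V=F\rtimes\langle\tau\rangle$ with $\langle\tau\rangle\cong\mZ$;
\item $\rNil_{*-1}(RF;R[A-F],R[B-F])$, if $V=A*_FB$ with $F$ of index two in both $A$ and $B$.
\end{itemize}

\vskip 5pt

Thus both sides of the formula are sums of Nil-groups. As $R$ may be replaced by $\Sigma^nR$, it suffices to treat $*=1$.

By a {\it $\g$-graph} we mean a directed graph $Q$ with a $\g$-action, in which there is at most one directed path with given initial and final vertices. A {\it graded module} is an $R\g$-module $P=\bigoplus_vP_v$, where $v$ runs over the vertices and the $P_v$ are $R$-submodules with $gP_v=P_{gv}$. It amounts to one module over the group ring of the stabilizer for each orbit of vertices. Its {\it support} is the set of $v$ with $P_v\neq0$. For a set $X$ of vertices, $x_X$ denotes the component of $x\in P$ in $P_X=\bigoplus_{v\in X}P_v$.

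An {\it object} over $Q$ is a finitely generated projective graded module $P$, with a nilpotent $R\g$-endomorphism $f$ such that $f(P_v)\subset\bigoplus_{v\to w}P_w$. It is {\it null} if $f=0$. Morphisms preserve the grading and commute with $f$. The support of an object is a finite union of orbits, and short exact sequences of objects split as graded modules. Let $N(Q)=N_\g(Q)$ be the Grothendieck group of objects, modulo the null objects. We make three observations.

\vskip 5pt

\noindent(a) A map $j:Q'\to Q$ of $\g$-graphs induces $j_*:N(Q')\to N(Q)$, by coarsening the grading. An invariant set $X$ of vertices of $Q$, viewed as a full subgraph, also gives an exact restriction $P\mapsto P|X$, where $P|X$ is $P_X$ with the endomorphism $x\mapsto(fx)_X$. Restriction preserves the relation $f^n=0$, since each component $P_v\to P_w$ of $f^n$ is the composite along a single path. In particular $N(X)\to N(Q)$ is split injective.

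\vskip 5pt

\noindent(b) If $P$ is a direct sum of graded modules $P^0,P^1,\dots$ with $f(P^i)\subset P^{i+1}$, then $P$ has a finite filtration with null quotients. So $[P]=0$, and likewise $[P|X]=0$.

\vskip 5pt

\noindent(c) Call a graded module {\it free} if it has a homogeneous $R$-basis permuted freely by $\g$. Any object $P$ can be made free, without changing its support, by adding a null object $C$. An additive function $s$ on free objects that vanishes on the null ones therefore extends to $N(Q)$, by $s[P]=s(P\oplus C)$. Indeed, if $C'$ is another choice and $P^\circ$ is $P$ with the zero endomorphism, then $(P\oplus C)\oplus(P^\circ\oplus C')\cong(P\oplus C')\oplus(P^\circ\oplus C)$. For additivity, add complements to the ends of an exact sequence and their sum to the middle.

\vskip 5pt

For $m\geq1$, let $Q_m$ be the graph whose vertices are the oriented geodesic paths of length $m$ in $T$, or {\it $m$-paths}. Each $(m+1)$-path gives an arrow from its initial $m$-path to its final one. A directed path in $Q_m$ traces out a geodesic in $T$, so $Q_m$ is a $\g$-graph.

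Let $e$ be the edge with stabilizer $H$ running from the vertex of $G_2$ to that of $G_1$, and let $\bar e$ be its reverse. These represent the two orbits of vertices of $Q_1$. The successors of $e$ are the $g\bar e$ with $g\in G_1-H$, and those of $\bar e$ are the $ge$ with $g\in G_2-H$. So an object over $Q_1$ is exactly a nilpotent pair of maps
$$P_e\to R[G_1-H]\otimes_{RH}P_{\bar e},\qquad P_{\bar e}\to R[G_2-H]\otimes_{RH}P_e,$$
and by definition
\begin{equation}\label{eq:nil}
N(Q_1)=Nil^W_1(RH;R[G_1-H],R[G_2-H]).
\end{equation}
Our first step shows that longer paths give the same group. Let $t:Q_{m+1}\to Q_m$ delete the first edge of a path. The vertices of $Q_{m+1}$ are the arrows of $Q_m$, and in these terms $t$ sends an arrow to its target.

\vskip 10pt

\noindent{\bf Claim 1:} The map $t_*:N(Q_{m+1})\to N(Q_m)$ is an isomorphism. If $f^n=0$ on $P$, then $t_*^{-1}[P]$ is the class of an object with $f^n=0$, supported on arrows that have both ends in the support of $P$.

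\vskip 10pt

Let $P$ be a free object over $Q_m$. Define a free graded module $\hat P$ over $Q_{m+1}$ by taking $\hat P_a$ to be a copy of $P_{t(a)}$. Let $\eps:\hat P\to P$ be the identity on each copy. Let $u:P\to\hat P$ send $x\in P_v$ to the element with component $(fx)_w$ at each arrow $v\to w$ leaving $v$, and zero elsewhere. Then $\eps u=f$, while $u\eps$ follows the arrows of $Q_{m+1}$. By uniqueness of paths, the components of $uf^{n-1}x$ for $x\in P_v$ are components of $f^nx$. So $f^n=0$ implies $(u\eps)^n=uf^{n-1}\eps=0$.

Since $\hat P$ may be infinitely generated, we choose a finitely generated graded direct summand $P'\subset\hat P$ containing $u(P)$, and put
$$s(P)=[P',u\eps]\in N(Q_{m+1}).$$
One choice is the span of the basis elements that occur in elements of $u(P)$, and it has the required support. Any two choices lie in a third, with null quotients, so $s(P)$ is well defined. It vanishes if $P$ is null. Given an exact sequence $0\to P_1\to P\to P_2\to0$ of free objects, write $P=P_1\oplus P_2$ as a graded module, and choose $P'$ of the form $P_1'\oplus P_2'\subset\hat P_1\oplus\hat P_2$. Then $P_i'$ is a valid choice for $P_i$, and $0\to P_1'\to P'\to P_2'\to0$ is exact. By (c) we obtain $s:N(Q_m)\to N(Q_{m+1})$.

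To see that $t_*s=1$, give $t_*P'\oplus P$ the endomorphism $(y,x)\mapsto(u(\eps y+x),0)$. This object contains $t_*P'$ with null quotient, and $(y,x)\mapsto\eps y+x$ maps it onto $P$ with null kernel. Hence $[t_*P']=[P]$.

To see that $st_*=1$, let $P=t_*M$ with $M$ free. The inclusions $M_a\subset P_{t(a)}=\hat P_a$ give a split graded injection $\eta:M\to\hat P$ with $\eps\eta=1$ and $u=\eta f$. So we may choose $P'=\eta(M)$, and then $(P',u\eps)\cong M$. This proves Claim 1.

\vskip 10pt

The next step allows us to discard part of an object.

\vskip 10pt

\noindent{\bf Claim 2:} Let $S$ be an invariant set of vertices of a $\g$-graph, with complement $X$.
\begin{enumerate}
\item[(i)] If a morphism $\varphi:P'\to P$ is bijective over $S$, then $[P]-[P|X]=[P']-[P'|X]$.
\item[(ii)] If $f^n=0$ on $P$, and no directed path of length $d$ with $0<d<n$ has both ends in $S$, then $[P]=[P|X]$.
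\end{enumerate}

\vskip 10pt

For (i), identify $P'_S$ with $P_S$, and give $W=P'\oplus P_X$ the endomorphism
$$(y,x)\mapsto\big(f'y+(fx)_S,\ (fx)_X\big),$$
where $f'$ is the endomorphism of $P'$. The assertion follows from the exact sequences
$$0\to P'\to W\to P|X\to0,\qquad 0\to P'|X\to W\to P\to0.$$
The first is the obvious one. The maps in the second are $y\mapsto(y,-\varphi y)$ and $(y,x)\mapsto\varphi y+x$, which are morphisms because $\varphi f'=f\varphi$.

For (ii), we may assume that $P$ is free. Consider the pairs $(b,w)$, where $b$ is a basis element of $P_S$ and $(f^ib)_w\neq0$ for some $i\geq0$. Here $i$ is the length of the path from the degree of $b$ to $w$, and $i<n$. These pairs form finitely many free $\g$-orbits. Let $P'$ have them as an $R$-basis, with $(b,w)$ in degree $w$, and put
$$f'(b,w)=\sum_{w\to w'}(b,w'),\qquad\varphi(b,w)=(f^ib)_w,$$
omitting any term $(b,w')$ that is not in the basis. The only path from the degree of $b$ to a successor $w'$ of $w$ passes through $w$, so $\varphi f'=f\varphi$. By hypothesis $w\in S$ only when $i=0$, so $\varphi$ is bijective over $S$. Since $f'$ raises $i$ by one, (b) gives $[P']=[P'|X]=0$. Now (ii) follows from (i).

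\vskip 10pt

We now turn to the geometry of $T$. Recall from \cite{S} that a subgroup of $\g$ with a finite orbit in $T$ fixes a vertex, and that an element fixing no vertex preserves exactly one line, which it translates. We call such a line, with either of its orientations, an {\it axis}. Regard each axis as a directed graph whose vertices are its edges, and let the $\g$-graph $L$ be the {\it disjoint} union of all the axes. Let $j_m:L\to Q_m$ send an edge of an axis to the $m$-path of that axis which ends with it. Note that $tj_{m+1}=j_m$. By acylindricity, we can fix $k\geq2$ such that all $(k-1)$-paths, and hence all $k$-paths, have finite stabilizers.

\vskip 10pt

\noindent{\bf Claim 3:} If $L'\subset L$ consists of finitely many orbits of axes, then for all large $m$ the map $j_m$ is an isomorphism from $L'$ onto a full subgraph of $Q_m$.

\vskip 10pt

The graph $L'$ has finitely many orbits of vertices, and the vertices of $Q_k$ have finite stabilizers. So $j_k:L'\to Q_k$ has finite fibers, and the pairs $(x,x')$ of vertices of $L'$ with $j_k(x)=j_k(x')$ form finitely many orbits, say $c$.

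Suppose that two axes $\ell,\ell'$ of $L'$ share a $(k+c)$-path. This gives $c+1$ such pairs in $\ell\times\ell'$, and some $g\in\g$ carries one of them to another. Then $g$ translates both $\ell$ and $\ell'$ nontrivially, so $\ell=\ell'$. Now let $m>k+c$. If $j_m(x)=j_m(x')$ or $j_m(x)\to j_m(x')$, then the axes of $x$ and $x'$ share an $(m-1)$-path. They therefore coincide, and $x=x'$ or $x\to x'$ respectively. This proves Claim 3.

\vskip 10pt

These three claims combine to give the heart of the theorem.

\vskip 10pt

\noindent{\bf Claim 4:} The map $(j_1)_*:N(L)\to N(Q_1)$ is an isomorphism.

\vskip 10pt

Use Claim 1 to identify all the groups $N(Q_m)$, so that all the maps $(j_m)_*$ agree. Every element of $N(L)$ comes from some $L'$ as in Claim 3. For large $m$, the map $N(L')\to N(Q_m)$ is injective by (a). This proves injectivity.

For surjectivity, let $P$ be an object over $Q_k$ with support $Y$ and with $f^n=0$. Let $L'$ consist of the axes $\ell$ such that $j_k(\ell)\subset Y$ and some $g\in\g$ translates $\ell$ forward by a distance $d$ with $0<d<n$. We check that these form finitely many orbits. A vertex of $Q_k$ has finitely many successors in $Y$, since successors in the same orbit differ by the stabilizer of their common initial $(k-1)$-path. After moving $\ell$, we may assume that it contains a path $y$ from a fixed finite set of orbit representatives of $Y$. Then $gy$ is reached from $y$ in fewer than $n$ steps within $Y$. This leaves finitely many possibilities for $gy$, hence for $g$, hence for $\ell$.

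Choose $m\geq k+n$ large enough for Claim 3. By repeated use of Claim 1, $[P]$ is the class of an object $P'$ over $Q_m$ with $f^n=0$, supported on paths all of whose $k$-subpaths lie in $Y$. Let $S$ be an orbit in this support, and suppose that there is a directed path of length $d$, with $0<d<n$, from some $p\in S$ to a translate $gp$. It traces out a geodesic $e_1\dots e_{m+d}$ with $p=e_1\dots e_m$ and $ge_i=e_{i+d}$ for $i\leq m$. So $\ell=\bigcup_{r\in\mZ}g^rp$ is an axis, which $g$ translates forward by $d$. As $m\geq k+d$, every $k$-path in $\ell$ is a translate of one in $p$. Hence $\ell\subset L'$ and $S\subset j_m(L')$.

Claim 2(ii) therefore applies to each of the finitely many orbits in the support of $P'$ that lie outside $j_m(L')$. Discard them one at a time; by (a), the relation $f^n=0$ persists. We are left with an object over the full subgraph $j_m(L')\cong L'$, so $[P]$ comes from $N(L')$. This proves Claim 4.

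\vskip 10pt

It remains to rewrite $N(L)$ in the notation of the theorem.

\vskip 10pt

\noindent{\bf Claim 5:} There is an isomorphism $N(L)\cong\bigoplus_{V\in\V}H_1^V(E_{\fin}V\to *;\kr)$.

\vskip 10pt

The stabilizer of an unoriented axis acts on it with finite kernel and contains a translation. So it is virtually cyclic, fixes no vertex of $T$, and preserves no other line. Conversely, let $V$ be virtually cyclic and not conjugate into $G_1$ or $G_2$, and let $\langle g\rangle$ be a normal subgroup of finite index. Since $V$ has no finite orbit, $g$ fixes no vertex, and $V$ preserves the unique $g$-invariant line. Thus taking stabilizers is a bijection from unoriented axes to maximal subgroups of this kind. Writing $\ell_V,\bar\ell_V$ for the two orientations of the line of $V$, and splitting objects over $L$ according to orbits, we get
$$N(L)=\bigoplus_{V\in\V}N_V(\ell_V\sqcup\bar\ell_V).$$

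Fix $V$ and put $\ell=\ell_V$. The orientation preserving subgroup of $V$ is $V^+=F\rtimes\langle\tau\rangle$, where $F$ is the finite kernel of the action and $\tau$ translates forward by some $d\geq1$. Number the edges of $\ell$ consecutively. A $V^+$-object over $\ell$ is a chain of finitely generated projective $RF$-modules
$$P_0\to P_1\to\dots\to P_{d-1}\to P_d=\tau RF\otimes_{RF}P_0$$
whose composite is nilpotent. We assert that $P\mapsto(P_0,f^d)$ induces an isomorphism
\begin{equation}\label{eq:line}
N_{V^+}(\ell)\cong\rNil_0(RF;\tau RF).
\end{equation}
Inserting $d-1$ identity maps at the start of the chain defines a right inverse, which is well defined by (b). If $P'$ is the chain obtained in this way from $(P_0,f^d)$, then the maps $f^i:P'_i=P_0\to P_i$, for $0\leq i<d$, define a morphism $P'\to P$ that is bijective over $S=d\mZ$. The restrictions of $P'$ and $P$ to the complement of $S$ have class zero by (b). So $[P']=[P]$ by Claim 2(i), which proves \eqref{eq:line}.

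If $V=V^+$, then \eqref{eq:line} for $\ell$ and for $\bar\ell$ gives the two summands in the first case of the Fact. Otherwise $V$ interchanges $\ell$ and $\bar\ell$, so
$$N_V(\ell\sqcup\bar\ell)=N_{V^+}(\ell)\cong\rNil_0(RF;\tau RF).$$
In this case $V/F$ is infinite dihedral, and $V=A*_FB$ as in the second case of the Fact. The Bass-Serre tree of $A*_FB$ is another line on which $V$ acts, with the same $F$ and $V^+$. The same computation for that line, together with \eqref{eq:nil} for $A*_FB$, identifies $\rNil_0(RF;\tau RF)$ with $\rNil_0(RF;R[A-F],R[B-F])$. This proves Claim 5.

\vskip 10pt

The Main Theorem now follows from \eqref{eq:nil}, Claim 4 and Claim 5. \qed

\section{Concluding Remarks}

Because the proof works with modules throughout, it also shows which summands a given element can involve.

\begin{Cor}
Let $\g=G_1*_HG_2$ be acylindrical. Suppose that an element of $Nil_1^W(RH;R[G_1-H],R[G_2-H])$ is represented by a pair of maps whose two alternating composites of length $n$ vanish. Then its component at $V\in\V$ is zero unless $V$ contains an element that translates its axis by a distance $d$ with $0<d<n$.
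\end{Cor}

\begin{proof}
By Claim 1 the element is the class of an object over $Q_k$ with $f^n=0$. The proof of Claim 4 shows that it comes from $N(L')$, where every axis in $L'$ admits such a translation.
\end{proof}

Finally, our argument concerns Grothendieck groups, and so covers exactly the range $*\leq1$ of the Main Theorem of \cite{LO}. The choices made in Claims 1 and 2(ii) are not functorial, and we make no assertion about higher degrees. For those the reader should consult \cite{Kn}.

\end{document}
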